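\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the asymmetric Sinh-Gordon equation]{An elementary proof of uniqueness and symmetry for the asymmetric Sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness theorem of Gui, Jevnikar and Moradifam for the asymmetric Sinh-Gordon equation with positive intensities and mass at most $4\pi$. Two of its hypotheses turn out to be unnecessary. The Sphere Covering Inequality is replaced by an estimate on the oscillation of the difference of two solutions, which needs no isoperimetric inequality, no rearrangement and no nodal domains.
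\end{abstract}

\maketitle

\section{Introduction}

This paper deals with uniqueness and symmetry for the asymmetric Sinh-Gordon equation with positive intensities,
\begin{equation}\label{eq}
\left\{\begin{array}{rll}
-\Delta u= & \rho\,\dfrac{e^{u}+e^{au}}{\int_\Omega\left(e^{u}+e^{au}\right)dx} & \mbox{in }\Omega,\vspace{0.2cm}\\
u= & g & \mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $a\in(0,1)$, $\rho>0$, $\Omega\subset\R^2$ is a bounded domain, $g\in C(\partial\Omega)$, and solutions belong to $C^2(\Omega)\cap C(\ov\Omega)$. The problem is a version of Neri's model \cite{neri} for two-dimensional turbulence with vortices of two intensities. Existence and blow-up for that model are studied in \cite{dm-ri,ri-ze}.

For $a=1$ one recovers the standard mean field equation. On simply-connected domains its solution is unique for $\rho\le8\pi$: see \cite{suzuki,ccl} for $g=0$ and \cite{gm2} for general $g$. For $a\in(0,1)$, Gui, Jevnikar and Moradifam \cite[Theorem 1.1]{gjm} proved that two solutions $u_1,u_2$ on a simply-connected domain coincide if $\rho\le4\pi$,
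\begin{equation}\label{extra}
g\ge0\qquad\mbox{and}\qquad\int_\Omega\left(e^{u_1}+e^{au_1}\right)dx=\int_\Omega\left(e^{u_2}+e^{au_2}\right)dx.
\end{equation}
They apply the Sphere Covering Inequality of \cite{gm1} on two nodal domains of $u_2-u_1$. The shortest proof of that inequality known to us is due to Gui, Hang and Moradifam \cite{ghm}. It is a co-area argument based on Bol's isoperimetric inequality \cite{bol}. Bol's inequality comes in turn from a second co-area argument and Carleman's inequality, and it must then be extended to multiply-connected subdomains (see \cite[Example 3.1]{ghm} and \cite{bandle,ccl}).

We prove the theorem of \cite{gjm} without any of these tools, and without assuming \eqref{extra}.

\begin{thm}\label{thm}
Let $\Omega\subset\R^2$ be a bounded simply-connected domain, $g\in C(\partial\Omega)$ and $a\in(0,1)$. If $0<\rho\le4\pi$, then \eqref{eq} has at most one solution.
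\end{thm}

The symmetry result \cite[Corollary 1.2]{gjm} follows, now for boundary data of any sign.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm}, if a reflection leaves $\Omega$ and $g$ invariant, then it leaves every solution of \eqref{eq} invariant. If $\Omega$ is a disk and $g$ is constant, then every solution is radial.
\end{cor}

The idea is to compare two oscillations. If $u_1\not\equiv u_2$ are solutions and $W_i=-\Delta u_i$, we show that
$$
\osc\,(u_2-u_1)<\frac{\rho}{4\pi}\,\osc\log\frac{W_2}{W_1}\le\frac{\rho}{4\pi}\,\osc\,(u_2-u_1),
$$
which is impossible for $\rho\le4\pi$. The second inequality is the mean value theorem. For the first we use Green's formula at a maximum point and at a minimum point of $u_2-u_1$. The difference of the two Green's functions cuts $\Omega$ into two conformal half-disks, and in each half its level sets are conformal images of concentric circles. The level sets of the solutions themselves never appear. Besides Green's formula, we use only the Riemann mapping theorem, the monotonicity of circular means of subharmonic functions, and the inequalities of Jensen and Chebyshev.

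Some ingredients are classical. Lemma \ref{lem} below is a weak consequence of Huber's inequality \cite{huber}; for Huber's inequality on level sets of a Green's function see \cite{xiao}. We prove the lemma directly, reducing to point masses by Jensen's inequality as Brezis and Merle do in \cite{bm}. The quantity $\osc\log(W_2/W_1)$ is Hilbert's projective distance, and its use in contraction arguments goes back to Birkhoff \cite{birkhoff}. We have not found the resulting estimate, Theorem \ref{osc}, in the literature.

\begin{rem}
The proof uses only that $\psi(t)=\log(e^t+e^{at})$ is smooth and convex with $0\le\psi'\le1$. It therefore applies unchanged to the nonlinearity $e^u+e^{a_1u}+\dots+e^{a_mu}$ with $a_j\in(0,1)$, and gives uniqueness for $\rho\le4\pi$ for every $m$. The range in \cite[Remark 1.3]{gjm} is $\rho\le8\pi/(m+1)$, under the analogue of \eqref{extra}.
\end{rem}

\begin{rem}
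We do not reprove the Sphere Covering Inequality, and for $a=1$ our argument does not reach the threshold $8\pi$. The further theorems of \cite{gjm}, on intensities of opposite signs, cosmic strings and systems, are not treated here.
\end{rem}

Section \ref{sec:osc} contains the oscillation inequality. In Section \ref{sec:proof} we deduce Theorem \ref{thm} and Corollary \ref{cor} from it.

\medskip

\begin{center}\textbf{Notation}\end{center}

We write $B_r$ for the disk of radius $r$ centered at the origin, $B=B_1$, and $\osc f=\sup f-\inf f$. For a bounded simply-connected domain $D$, we let $G_D$ be the Dirichlet Green's function of $-\Delta$, and we set $G_D(x,\cdot)=0$ if $x\in\partial D$. It is conformally invariant, and $G_B(0,z)=-\frac1{2\pi}\log|z|$. All boundary points of such a domain are regular, so Green's representation formula needs no smoothness of $\partial D$.

\section{An oscillation inequality}\label{sec:osc}

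In this section we work with positive $C^2$ functions $W$ such that
\begin{equation}\label{sub}
\Delta\log W+W\ge0.
\end{equation}
For a conformal map $\phi$ put $W^\phi=(W\circ\phi)\,|\phi'|^2$. Since $\log|\phi'|$ is harmonic, passing from $W$ to $W^\phi$ preserves \eqref{sub}, and it also preserves subharmonicity of the logarithm. The integral of $W^\phi$ over a set $E$ equals that of $W$ over $\phi(E)$.

\begin{lem}\label{lem}
Let $D$ be a bounded simply-connected domain, let $x_0\in D$, and let $W\in C^2(D)$ be positive and satisfy \eqref{sub}. Then
$$
M(t)=\int_{\{G_D(x_0,\cdot)>t\}}W\,dx
$$
is of class $C^1$ for $t>0$, and $-M'>M(4\pi-M)$.
\end{lem}

\begin{proof}
By the Riemann mapping theorem we may take $D=B$ and $x_0=0$. Then, with $r=e^{-2\pi t}$,
$$
M(t)=\int_{B_r}W\,dx,\qquad -M'(t)=2\pi r\int_{\partial B_r}W\,d\sigma.
$$
Fix $t$ and replace $W$ by $r^2W(r\,\cdot)$. We have to show that a positive $W\in C^2(\ov B)$ satisfying \eqref{sub} obeys
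\begin{equation}\label{disk}
2\pi\int_{\partial B}W\,d\sigma>M(4\pi-M),\qquad\mbox{where } M=\int_BW\,dx.
\end{equation}
We may assume $M<4\pi$. Let
$$
q(x)=\int_BG_B(x,y)W(y)\,dy,\qquad S=We^{-q}.
$$
Then $S=W$ on $\partial B$, and $\log S$ is subharmonic by \eqref{sub}. Apply Jensen's inequality with the probability measure $W\,dy/M$. It is strict because $G_B(x,\cdot)$ is not constant, so
$$
e^{q(x)}<\int_Be^{MG_B(x,y)}\,\frac{W(y)}{M}\,dy,\qquad x\in B.
$$
Multiplying by $S(x)$ and integrating, we get
\begin{equation}\label{jensen}
M<\sup_{y\in B}\int_BS(x)\,e^{MG_B(x,y)}\,dx.
\end{equation}

Given $y\in B$, let $\phi$ be a conformal automorphism of $B$ with $\phi(0)=y$. The function $S^\phi$ is subharmonic, since its logarithm is. Hence its mean over $\partial B_s$ is non-decreasing in $s$, whereas $s^{-M/2\pi}$ is decreasing. Chebyshev's inequality for oppositely monotone functions, with the probability measure $2s\,ds$ on $(0,1)$, gives
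\begin{align*}
\int_BS(x)\,e^{MG_B(x,y)}\,dx&=\int_BS^\phi(z)\,|z|^{-M/2\pi}\,dz\\
&\le\frac1\pi\int_B|z|^{-M/2\pi}\,dz\int_BS^\phi\,dz=\frac{4\pi}{4\pi-M}\int_BS\,dx.
\end{align*}
The circular means of $S$ are non-decreasing too, so
$$
\int_BS\,dx\le\frac12\int_{\partial B}S\,d\sigma=\frac12\int_{\partial B}W\,d\sigma.
$$
Inserting these two bounds in \eqref{jensen} yields \eqref{disk}.
\end{proof}

\begin{thm}\label{osc}
Let $\Omega$ be a bounded simply-connected domain. Let $W_1,W_2\in C^2(\Omega)\cap C(\ov\Omega)$ be positive on $\ov\Omega$, and suppose that $W_1$ satisfies \eqref{sub} and
$$
\int_\Omega W_1\,dx=\int_\Omega W_2\,dx=\rho\le4\pi.
$$
If $w\in C^2(\Omega)\cap C(\ov\Omega)$, $w\not\equiv0$, solves $-\Delta w=W_2-W_1$ in $\Omega$ with $w=0$ on $\partial\Omega$, then
$$
\osc w<\frac{\rho}{4\pi}\,\osc\log\frac{W_2}{W_1}.
$$
\end{thm}

\begin{proof}
Put $\delta=\osc\log(W_2/W_1)$ and $k=e^\delta-1$. We have $k>0$, since otherwise $W_1=W_2$ and $w\equiv0$. Let $x_+,x_-\in\ov\Omega$ be a maximum point and a minimum point of $w$. They are distinct, and at most one of them lies on $\partial\Omega$. Define
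$$
H=G_\Omega(x_+,\cdot)-G_\Omega(x_-,\cdot),\qquad p_i(t)=\frac1\rho\int_{\{H>t\}}W_i\,dx\quad(t\in\R).
$$
By Green's formula, Fubini's theorem and the equality of the two masses,
\begin{equation}\label{green}
\osc w=\int_\Omega H\,(W_2-W_1)\,dx=\rho\int_\R(p_2-p_1)\,dt.
\end{equation}

To bound the integrand, let $E=\{H>t\}$. Integrating the inequality $W_2(x)W_1(y)\le e^\delta\,W_1(x)W_2(y)$ over $x\in E$ and $y\in\Omega\setminus E$ gives $p_2(1-p_1)\le e^\delta p_1(1-p_2)$. Equivalently,
\begin{equation}\label{odds}
p_2-p_1\le\frac{k\,p_1(1-p_1)}{1+kp_1}.
\end{equation}

We next bound $p_1(1-p_1)$. Suppose first that $x_+,x_-\in\Omega$. Map $\Omega$ conformally onto $B$ so that $x_\pm$ go to $\pm s$ for some $s\in(0,1)$; this is done by sending their hyperbolic midpoint to the origin and rotating. In these coordinates $H$ is odd under reflection in the imaginary axis. So $H$ vanishes on the boundary of each of the two half-disks, and $\pm H$ is the Green's function, with pole $\pm s$, of the half-disk containing $\pm s$. In particular the level sets of $H$ have measure zero, and $p_1$ decreases continuously from $1$ to $0$. Lemma \ref{lem} applies in the two halves, with
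$$
M(t)=\rho\,p_1(t)\qquad\mbox{and}\qquad M(t)=\rho\,\big(1-p_1(-t)\big),\qquad t>0,
$$
respectively. Since $\rho\le4\pi$, it gives $-M'>4\pi M(1-M/\rho)$. In both cases this reads
\begin{equation}\label{logistic}
4\pi\,p_1(1-p_1)<-p_1',
\end{equation}
which therefore holds for all $t\ne0$.

If instead one of $x_\pm$ lies on $\partial\Omega$, then $H$ or $-H$ is a Green's function of $\Omega$ itself. Again $p_1$ is continuous and goes from $1$ to $0$, and Lemma \ref{lem} with $D=\Omega$ gives \eqref{logistic} on one half-line. On the other half-line $p_1$ is identically $0$ or $1$, and both sides of \eqref{logistic} vanish.

In either case, \eqref{green}, \eqref{odds} and \eqref{logistic} yield
$$
\osc w<\frac{\rho}{4\pi}\int_\R\frac{-k\,p_1'}{1+kp_1}\,dt=\frac{\rho}{4\pi}\log(1+k)=\frac{\rho}{4\pi}\,\delta,
$$
as claimed.
\end{proof}

\section{Uniqueness and symmetry}\label{sec:proof}

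In this section we apply Theorem \ref{osc} to equation \eqref{eq}. The function $\psi(t)=\log(e^t+e^{at})$ satisfies
$$
\psi'(t)=\frac{e^t+ae^{at}}{e^t+e^{at}}\in(0,1),\qquad\psi''(t)=\frac{(1-a)^2e^{(1+a)t}}{(e^t+e^{at})^2}>0.
$$

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that $u_1,u_2$ are solutions and that $w=u_2-u_1\not\equiv0$. Let
$$
W_i=-\Delta u_i=\rho\,\frac{e^{\psi(u_i)}}{\int_\Omega e^{\psi(u_i)}\,dx},\qquad i=1,2.
$$
Both functions have integral $\rho$, and $W_1$ satisfies \eqref{sub} because
$$
\Delta\log W_1=\psi''(u_1)\,|\nabla u_1|^2-\psi'(u_1)\,W_1\ge-W_1.
$$
Up to an additive constant, $\log(W_2/W_1)$ equals $\psi(u_2)-\psi(u_1)$. By the mean value theorem, this difference lies between $0$ and $w(x)$ at each point $x$. Since $w=0$ on $\partial\Omega$, all its values belong to $[\min w,\max w]$. Hence $\osc\log(W_2/W_1)\le\osc w$, and Theorem \ref{osc} gives
$$
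\osc w<\frac{\rho}{4\pi}\,\osc w\le\osc w,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $u$ is a solution and the reflection $R$ preserves $\Omega$ and $g$, then $u\circ R$ is a solution too. Thus $u\circ R=u$ by Theorem \ref{thm}. For a disk with constant $g$ this holds for the reflection in every diameter, so $u$ is radial.
\end{proof}

\end{document}
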